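\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notations}{Notations}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[Ergodic extensions of multivalued Hamiltonian flows]
{Ergodic extensions of multivalued Hamiltonian flows of periodic type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conze and Fr\k{a}czek gave a criterion for the ergodicity of
$\R^\ell$-extensions of multivalued Hamiltonian flows whose Poincar\'e
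map is an interval exchange transformation of periodic type. We give a
short elementary proof of this criterion. The cocycle is analysed by
Stokes' theorem, and no cohomological equation is solved. The proof also
removes the assumption that the first and second derivatives of the
observable vanish at the fixed points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given an automorphism $T$ of a probability space $(Y,\mu)$ and a
measurable map $\varphi:Y\to\R^\ell$, put
\[
\varphi^{(n)}=\sum_{0\le j<n}\varphi\circ T^j,\qquad
T_\varphi(x,y)=(Tx,y+\varphi(x)).
\]
We call $\varphi$ a \emph{cocycle} and $T_\varphi$ its \emph{skew
product}. The skew product preserves the infinite measure
$\mu\times\mathrm{Leb}$ on $Y\times\R^\ell$, and one asks whether it is
conservative and whether it is ergodic.

\medskip
Over an irrational rotation, a real piecewise absolutely continuous
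cocycle with zero mean is ergodic as soon as $\int\varphi'\neq0$ (see
\cite{Pa}, \cite{LPV}). Conze and Fr\k{a}czek \cite{CF} obtained a result
of this kind over interval exchange transformations (IETs) of periodic
type. Later work deals with other bases or other cocycles: see \cite{FU}
for logarithmic singularities, \cite{CR} for typical step functions over
linearly recurrent IETs, and \cite{BTW} for linear cocycles and their
perturbations over symmetric IETs.

\medskip
The main application in \cite{CF} is to flows. Consider a multivalued
Hamiltonian flow on a compact surface, and a minimal component $\cT$
whose Poincar\'e map is of periodic type. A smooth function $f$ with
values in $\R^\ell$ defines an extension of the flow to
$\cT\times\R^\ell$. Assume that $f$ has zero mean on $\cT$, that $f$,
$f'$ and $f''$ vanish at the fixed points, and that the vector $v(f)$
obtained by integrating $f$ along the saddle loops bounding $\cT$ is not
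zero. Theorem~6.10 of \cite{CF} says that for $\ell=1$ the extension is
ergodic. Theorem~6.11 says that for $\ell\ge2$ it is ergodic if its
quotient by the line $\R v(f)$ is ergodic and the two top Lyapunov
exponents satisfy $\theta_2/\theta_1<1/\ell$. (We use the numbering of
the arXiv version.) Our purpose is to give a short proof of these two
theorems. They are contained in Theorem~\ref{main} below, which makes no
assumption on $f'$ and $f''$.

\medskip
The original proof has three stages. The cocycle induced on a transversal
is first studied in Morse coordinates, and its one-sided limits are added
up separatrix by separatrix. It is then made piecewise linear by the
theorem of Marmi, Moussa and Yoccoz on the cohomological equation
\cite{MMY}; the conditions on $f'$ and $f''$ are needed here. (For flows
without saddle connections, Fr\k{a}czek and Ulcigrai \cite{FU} later
extended this reduction to cocycles whose derivative has logarithmic
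singularities.) Finally, piecewise linear cocycles are treated by the
theory of essential values.

\medskip
We replace the first stage by one observation. A function which vanishes
at the non-degenerate zeros of a vector field $X$ can be written as
$\eta(X)$, where $\eta$ is a $1$-form with \emph{no singularity}. The
cocycle is then a line integral of $\eta$, its derivative is given by
$d\eta$, and Stokes' theorem does all the bookkeeping. The second stage
is omitted, because an integrable derivative is enough for the last one.
The last stage becomes a passage to the limit in the equation satisfied
by an invariant function. Apart from classical analysis, we use only the
Perron--Frobenius theorem, the towers of Rauzy--Veech induction, and the
standard description of an area-preserving flow by a Poincar\'e section.

\medskip
Several ideas are borrowed. The combination of recurrence, density points
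and well spaced discontinuities comes from \cite[Theorem~3.5]{CF}.
Replacing the derivative of a cocycle by its mean is familiar for
rotations \cite{Pa}, \cite{LPV}, and perturbations of linear cocycles are
handled under unique ergodicity in \cite{BTW}. Comparing nearby orbits
inside a Lusin set goes back at least to Ratner \cite{Ra}, and is used
over IETs in \cite{CR}. Orbit segments are regarded as currents acting on
$1$-forms by Forni \cite{Fo}, and observables $\eta(X)$ with $\eta$
closed occur in \cite[Lemma~7.4]{CF}. The three statements attributed to
other authors in Section~\ref{prelim} are weak forms of known results,
and we prove them in full.

\medskip
Section~\ref{prelim} collects what we need about IETs of periodic type
and recurrence. Section~\ref{pac} treats piecewise absolutely continuous
cocycles, and recovers Theorems~3.4, 3.5 and~3.9 of \cite{CF}. The
application to flows is in Section~\ref{flows}, and the appendix contains
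the proof of the growth estimate. The results of \cite{CF} on step
cocycles, and the examples built from them, are not discussed here.

\section{Preliminaries}\label{prelim}

\subsection{IETs of periodic type}

Let $\mu$ be Lebesgue measure and $I=[0,1)$. Let $T:I\to I$ be an IET
satisfying Keane's condition, which exchanges the half-open intervals
$I_\alpha$, $\alpha\in\cA$, of lengths $\lambda_\alpha$.

\begin{definition}[see \cite{SU}]
We say that $T$ is of \emph{periodic type} if the matrices produced by
its Rauzy--Veech induction form a periodic sequence, and their product
$A$ over one period is a positive matrix.
\end{definition}

After passing to a multiple of the period, the permutation is periodic
too. Since $\lambda\in A^k\R_+^{\cA}$ for all $k$, the vector $\lambda$
is the Perron--Frobenius eigenvector of $A$. Let $\rho>1$ be its
eigenvalue. The usual description of the induction (see \cite{Ve},
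\cite{Vi}) then takes the following form.
\begin{itemize}
\item[(P1)] The first return map of $T$ to $I^{(k)}=\rho^{-k}I$ is
$T_kx=\rho^{-k}T(\rho^kx)$. It exchanges the intervals
$I^{(k)}_\alpha=\rho^{-k}I_\alpha$.
\item[(P2)] The return time is a constant $h^{(k)}_\alpha$ on
$I^{(k)}_\alpha$. The sets $T^iI^{(k)}_\alpha$, $0\le i<h^{(k)}_\alpha$,
are the \emph{floors} of the \emph{tower} $\alpha$. The floors of all the
towers partition $I$, and each floor is a subinterval of some $I_\beta$.
\item[(P3)] From time $0$ until its return to $I^{(k+1)}$, the
$T_k$-orbit of a point of $I^{(k+1)}_\beta$ visits $I^{(k)}_\alpha$
exactly $A_{\alpha\beta}$ times. Hence the heights $h^{(k)}_\alpha$ are
the column sums of $A^k$.
\end{itemize}
Put $\theta_1=\log\rho$. Let $e^{\theta_2}$ be the maximum of $1$ and the
moduli of the other eigenvalues of $A$. By the Perron--Frobenius theorem,
$0\le\theta_2<\theta_1$, and each ratio $h^{(k)}_\alpha/\rho^k$ has a
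positive limit as $k\to\infty$.

Given $x\in I$ and $n\ge1$, let $k$ be the least integer such that all
the heights $h^{(k)}_\alpha$ are at least $n$. Then, with $C$ depending
only on $T$, and for suitable $\alpha$, $\beta$, $i$ and $x_0$,
\begin{equation}\label{position}
\rho^k\le Cn,\qquad x=T^ix_0,\qquad 0\le i<h^{(k)}_\alpha,\qquad
x_0\in I^{(k)}_\alpha\cap T_k^{-1}I^{(k)}_\beta .
\end{equation}
So the points $x,Tx,\dots,T^{n-1}x$ climb the tower $\alpha$ and, if they
reach its top, continue into the tower $\beta$, which they do not leave.

\begin{lemma}[cf.\ \cite{Ku}]\label{window}
If $T$ is of periodic type, there is $c>0$ with the following property.
For all $x\in I$ and $n\geq 1$ there is an interval $K\ni x$ with
$c/n\le|K|\le2/n$ such that $T,\dots,T^n$ are translations on $K$, and
the intervals $T^jK$, $0\le j<n$, form at most two families, each
consisting of pairwise disjoint intervals.
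\end{lemma}

\begin{proof}
With the notation of \eqref{position}, take
$K=T^i(I^{(k)}_\alpha\cap T_k^{-1}I^{(k)}_\beta)$. The sets $T^jK$,
$0\le j<n$, lie in consecutive floors of the tower $\alpha$ and then in
consecutive floors of the tower $\beta$. This gives the translations and
the two families, and hence $n|K|\le2$. By (P1),
$|K|=\rho^{-k}|I_\alpha\cap T^{-1}I_\beta|$. There are finitely many
non-empty sets $I_\alpha\cap T^{-1}I_\beta$, and they are half-open
intervals. Since $\rho^k\le Cn$, the lower bound follows.
\end{proof}

\subsection{Growth of cocycles of bounded variation}

We write $\var\varphi$ for the total variation of $\varphi$ on $I$, jumps
included. The next estimate is proved in Appendix~\ref{app}.

\begin{proposition}[cf.\ \cite{Zo}, \cite{MMY}, {\cite[Theorem~2.2]{CF}}]
\label{growth}
Let $T$ be of periodic type and let $\varphi:I\to\R^\ell$ have bounded
variation and zero mean. Then $\|\varphi^{(n)}\|_{\sup}=O(n^\kappa)$ for
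every $\kappa>\theta_2/\theta_1$.
\end{proposition}

Taking $\kappa<1$, we see that
\begin{equation}\label{uniform}
\frac1n\psi^{(n)}\to\int_I\psi\,d\mu\quad\text{uniformly, for every step
function }\psi.
\end{equation}
Since step functions are dense in $L^1$, it follows that $T$ is ergodic.

\subsection{Recurrence}

A measure-preserving map is \emph{conservative} if it has no wandering
set of positive measure. In that case almost every point of any
measurable set returns to that set infinitely often (see \cite{Aa}).

\begin{lemma}[cf.\ \cite{CC}]\label{rec}
Let $\varphi:Y\to\R^\ell$ be a bounded cocycle over an automorphism $T$
of a probability space. If $\|\varphi^{(n)}\|_{\sup}=o(n^{1/\ell})$, then
$T_\varphi$ is conservative.
\end{lemma}

\begin{proof}
Let $E\subset Y\times[-R,R]^\ell$ be wandering. The $n$ sets
$T_\varphi^jE$, $0\le j<n$, are disjoint and have the same measure. They
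lie in $Y\times[-R_n,R_n]^\ell$, where $R_n=o(n^{1/\ell})$, and this set
has measure $o(n)$. Hence $E$ is null.
\end{proof}

\section{Ergodicity of piecewise absolutely continuous cocycles}\label{pac}

\begin{notations}
A map $\varphi:I\to\R^\ell$ is \emph{piecewise absolutely continuous} if
there is a finite set $D\subset I$ such that, on each component of
$I\setminus D$, the map $\varphi$ is a primitive of an integrable
function. No relation between $D$ and the IET is assumed. Such a map has
bounded variation, and we put
\[
s(\varphi)=\int_I\varphi'\,d\mu\in\R^\ell .
\]
\end{notations}

\subsection{Invariant functions}

We first show that near any point, at the scale $1/n$, there is a piece
of the graph of $\varphi^{(n)}$ which is almost a segment of slope
$n\,s(\varphi)$.

\begin{lemma}\label{shear}
Let $T$ be of periodic type and $\varphi$ piecewise absolutely
continuous. There is $b>0$ such that, for each $x\in I$ and $n\ge1$, the
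interval $K$ of Lemma~\ref{window} contains an interval
$[w_n,w_n+b/n]$ with
\begin{gather}
|\varphi^{(n)}(w_n)-\varphi^{(n)}(x)|\le2\var\varphi,\label{bounded}\\
\lim_{n\to\infty}\ \sup_{0\le u\le b}
\bigl|\varphi^{(n)}(w_n+u/n)-\varphi^{(n)}(w_n)-u\,s(\varphi)\bigr|=0.
\label{linear}
\end{gather}
\end{lemma}

\begin{proof}
Let $N=\#D$ and $b=c/(2N+2)$. At most $2N$ points of $K$ are sent into
$D$ by some $T^j$ with $0\le j<n$. Choose $[w_n,w_n+b/n]\subset K$
containing none of them. Summing the variation of $\varphi$ over the two
families of disjoint intervals $T^jK$ gives \eqref{bounded}.

On the chosen interval, $\varphi^{(n)}$ is a primitive of
$(\varphi')^{(n)}$. Let $\psi$ be a step function whose integral is
$s(\varphi)$. The intervals $T^jK$ cover each point at most twice, so for
$0\le u\le b$
\[
\Bigl|\int_{w_n}^{w_n+u/n}(\varphi')^{(n)}d\mu-u\,s(\varphi)\Bigr|
\le2\|\varphi'-\psi\|_{L^1}
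+b\,\Bigl\|\frac1n\psi^{(n)}-s(\varphi)\Bigr\|_{\sup}.
\]
The last term tends to $0$ by \eqref{uniform}, and $\psi$ can be taken
arbitrarily close to $\varphi'$ in $L^1$.
\end{proof}

\begin{theorem}\label{periods}
Let $T$ be of periodic type and let $\varphi:I\to\R^\ell$ be piecewise
absolutely continuous. Suppose that $T_\varphi$ is conservative, and let
$F$ be a bounded measurable $T_\varphi$-invariant function. Then for
almost every $x$ the function $F(x,\cdot)\in L^1_{\rm loc}(\R^\ell)$ is
invariant under translation by every vector of $\R\,s(\varphi)$.
\end{theorem}

\begin{proof}
The space $L^1_{\rm loc}(\R^\ell)$ is separable and metrizable, and the
translations $R_zH=H(\,\cdot+z)$ define a jointly continuous action of
$\R^\ell$ on it. By Fubini's theorem, the map $\Psi(x)=F(x,\cdot)$ is
measurable, and for $x$ in a set $I_0$ of full measure
\begin{equation}\label{invariance}
\Psi(x)=R_{\varphi^{(n)}(x)}\Psi(T^nx)\qquad\text{for all }n\ge1.
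\end{equation}
Fix $\vep>0$. By Lusin's theorem, $\Psi$ is continuous on a compact set
$B\subset I_0$ with $\mu(B)>1-\vep$. By the theorems of Lebesgue and
Egorov, there is $B'\subset B$ with $\mu(B')>1-\vep$ and
\[
\delta_n:=\sup_{x\in B'}\ n\,\mu\bigl([x-2/n,x+2/n]\setminus B\bigr)\to0 .
\]
Apply conservativity to the product of $B'$ and the unit ball. For almost
every $x\in B'$ we get infinitely many $n$ such that $T^nx\in B'$ and
$|\varphi^{(n)}(x)|\le2$. Fix such an $x$, and let $w_n$ be given by
Lemma~\ref{shear}. By compactness and \eqref{bounded}, along a
subsequence of these times,
\[
T^nx\to x'\in B\qquad\text{and}\qquad\varphi^{(n)}(w_n)\to z\in\R^\ell .
\]

For $0\le u\le b$, the point $w_n+u/n$ is within $2/n$ of $x\in B'$, and
its image under $T^n$ is within $2/n$ of $T^nx\in B'$. As $T^n$ is a
translation on $K$, both points belong to $B$, except for a set of $u$ of
measure at most $2\delta_n$. So, given any $u\in[0,b]$, we can choose
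$u_n\to u$ in $[0,b]$ such that $x_n=w_n+u_n/n$ and $T^nx_n$ are in $B$.
Then
\[
x_n\to x,\qquad T^nx_n\to x',\qquad
\varphi^{(n)}(x_n)\to z+u\,s(\varphi),
\]
the last limit by \eqref{linear}. Writing \eqref{invariance} at $x_n$ and
passing to the limit, we obtain
\[
\Psi(x)=R_{z+u\,s(\varphi)}\Psi(x')\qquad\text{for all }u\in[0,b].
\]
Comparison with $u=0$ shows that $R_{u\,s(\varphi)}\Psi(x)=\Psi(x)$ for
$0\le u\le b$. The stabilizer of $\Psi(x)$ is a group, so it contains
$\R\,s(\varphi)$. This holds for almost every $x\in B'$, and $\vep$ is
arbitrary.
\end{proof}

\begin{corollary}\label{cocycles}
Let $T$ be of periodic type with $\theta_2/\theta_1<1/\ell$, and let
$\varphi:I\to\R^\ell$ be piecewise absolutely continuous with zero mean.
Then $T_\varphi$ is conservative. Suppose that $s(\varphi)\ne0$, and let
$P:\R^\ell\to\R^{\ell-1}$ be a linear map with kernel $\R\,s(\varphi)$.
If $T_{P\varphi}$ is ergodic, then so is $T_\varphi$.

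In particular, over any IET of periodic type, a real piecewise absolutely
continuous cocycle with zero mean and $s(\varphi)\ne0$ is ergodic.
\end{corollary}

\begin{proof}
Conservativity follows from Proposition~\ref{growth} and Lemma~\ref{rec}.
By Theorem~\ref{periods}, a bounded $T_\varphi$-invariant function is
almost everywhere of the form $G(x,Py)$. Then $G$ is
$T_{P\varphi}$-invariant, hence constant. When $\ell=1$, the inequality
$\theta_2/\theta_1<1$ always holds, and $T_{P\varphi}=T$ is ergodic.
\end{proof}

\subsection{Product cocycles}

The same argument applies to products. This result is not needed for the
flows.

\begin{corollary}\label{products}
Let $S_1,\dots,S_\ell$ be IETs of periodic type, each with
$\theta_2/\theta_1<1/\ell$, whose product $S$ is ergodic. Let
$\varphi_1,\dots,\varphi_\ell$ be real piecewise absolutely continuous
cocycles with zero mean and $s(\varphi_j)\ne0$. Then
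$(S_1)_{\varphi_1}\times\dots\times(S_\ell)_{\varphi_\ell}$ is ergodic.
\end{corollary}

\begin{proof}
This map is the skew product $S_\varphi$ over $I^\ell$, where
$\varphi(x)=(\varphi_j(x_j))_{j\le\ell}$. It is conservative by
Proposition~\ref{growth} and Lemma~\ref{rec}. Fix $j$, and follow the
proof of Theorem~\ref{periods} with $B\subset I^\ell$ and two changes.
First, measure $\delta_n$ on segments parallel to the $j$-th axis; by
Fubini's theorem, almost every point of $B$ is a density point in that
direction. Second, move only the $j$-th coordinate of $x$, using
Lemma~\ref{shear} for $S_j$ and $\varphi_j$. This affects only the $j$-th
coordinates of $S^nx$ and $\varphi^{(n)}(x)$. We conclude that a bounded
invariant function does not depend on $y_j$. As $j$ is arbitrary, it is
an $S$-invariant function of $x$, hence constant.
\end{proof}

\section{Ergodic extensions of multivalued Hamiltonian flows}\label{flows}

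\subsection{The flow and its Poincar\'e section}

We work in the setting of \cite[Section~6]{CF}. Let $M$ be a compact
surface with an area form $\omega$ and the associated measure $\nu$. Let
$X$ be a smooth vector field such that $i_X\omega$ is a closed Morse
form; thus the zeros of $X$ are non-degenerate. We assume that no orbit
of its flow $(\phi_t)$ joins two different saddles. Let $\cT$ be a
minimal component of the flow (see \cite[Section~14.6]{KH}). Its closure
is a compact surface whose boundary $\partial\cT$ is a finite union of
saddle loops and their saddles, and $\overline\cT\setminus\cT$ is null.

Let $\gamma$ be a smooth transversal arc in $\cT$, parametrized by the
flux of $X$. We may multiply $\omega$ by a non-zero constant without
changing $X$, so we assume that $\gamma$ is defined on $[0,1]$ and that
$\omega(\gamma',X)=1$. The first return map to $\gamma$ is an IET
$T:I\to I$. Outside a finite set $D\subset I$, the return time $\tau$ is
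smooth and $T'=1$. The smooth map $\Gamma(x,t)=\phi_t\gamma(x)$ satisfies
\begin{equation}\label{section}
\Gamma^*\omega=dx\wedge dt,\qquad
\Gamma(x,\tau(x))=\gamma(Tx)\quad\text{for }x\notin D,
\end{equation}
and it identifies $\{(x,t):0\le t<\tau(x)\}$ with $\cT$ up to null sets.

\subsection{The cocycle of an extension}

A continuous function $f:M\to\R^\ell$ defines the flow
\[
\Phi^f_t(p,y)=\Bigl(\phi_tp,\ y+\int_0^tf(\phi_rp)\,dr\Bigr)
\]
on $(\cT\times\R^\ell,\nu\times\mathrm{Leb})$, and the cocycle
\[
\varphi_f(x)=\int_0^{\tau(x)}f(\Gamma(x,t))\,dt\qquad(x\notin D),
\]
which we set equal to $0$ on $D$. By \eqref{section} and Fubini's theorem,
\begin{equation}\label{fubini}
\int_I|\varphi_f|\,d\mu\le\int_\cT|f|\,d\nu<\infty,\qquad
\int_I\varphi_f\,d\mu=\int_\cT f\,d\nu .
\end{equation}
The map $(x,y,t)\mapsto\Phi^f_t(\gamma(x),y)$ is $\Gamma$ in the base and
a translation in each fibre. It therefore identifies $\Phi^f$ with the
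special flow over $T_{\varphi_f}$ under the roof $\tau$. Consequently
$\Phi^f$ is conservative if $T_{\varphi_f}$ is, and $\Phi^f$ is ergodic
if and only if $T_{\varphi_f}$ is.

\begin{lemma}\label{division}
If $f\in C^2(M,\R^\ell)$ vanishes at the zeros of $X$, then there is an
$\R^\ell$-valued $1$-form $\eta$ of class $C^1$ on the whole of $M$ such
that $\eta(X)=f$.
\end{lemma}

\begin{proof}
Local solutions can be glued by a partition of unity. Where $X\ne0$, take
$\eta=f\vartheta$, with $\vartheta$ any smooth $1$-form such that
$\vartheta(X)=1$. Near a zero, write
$X=X_1\partial_{u_1}+X_2\partial_{u_2}$ in a chart $(u_1,u_2)$. The zero
is non-degenerate, so $\xi=(X_1,X_2)$ is another chart, centred at that
point. In this second chart $f(0)=0$, hence
\[
f=f_1X_1+f_2X_2,\qquad\text{where }
f_i(\xi)=\int_0^1\frac{\partial f}{\partial\xi_i}(t\xi)\,dt
\text{ is of class }C^1 .
\]
Take $\eta=f_1\,du_1+f_2\,du_2$.
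\end{proof}

For such a function $f$, define
\[
v(f)=\sum_{\sigma\subset\partial\cT}\pm\int_\R f(\phi_tp_\sigma)\,dt .
\]
The sum is over the saddle loops $\sigma$ in the boundary, and
$p_\sigma$ is any point of $\sigma$. The sign is $+$ when the flow runs
along $\sigma$ in the direction of the boundary orientation. The
integrals converge because $\phi_tp_\sigma$ approaches the saddle
exponentially fast. Since each loop is an orbit,
\begin{equation}\label{boundary}
v(f)=\int_{\partial\cT}\eta=\int_{\partial\cT}f\vartheta
\end{equation}
for $\eta$ as in Lemma~\ref{division}, and for any $1$-form $\vartheta$
defined off the zeros of $X$ with $\vartheta(X)=1$. The last expression
is the one used in \cite{CF}.

\begin{proposition}\label{stokes}
If $f\in C^2(M,\R^\ell)$ vanishes at the zeros of $X$, then $\varphi_f$
is piecewise absolutely continuous and $s(\varphi_f)=v(f)$.
\end{proposition}

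\begin{proof}
Take $\eta$ from Lemma~\ref{division} and write $d\eta=g\,\omega$, where
$g:M\to\R^\ell$ is continuous. We have
$\Gamma^*\eta=a\,dx+(f\circ\Gamma)\,dt$ with $a=\eta(\partial_x\Gamma)$.
Taking the exterior derivative and using \eqref{section}, we get
$\partial_x(f\circ\Gamma)=g\circ\Gamma+\partial_ta$. Hence $\varphi_f$,
which is of class $C^1$ outside $D$, satisfies
\[
\varphi_f'(x)=\varphi_g(x)
+\bigl[a(x,\tau(x))+\tau'(x)f(\Gamma(x,\tau(x)))\bigr]-a(x,0).
\]
The bracket is the value of $\eta$ on the velocity of the curve
$x\mapsto\Gamma(x,\tau(x))=\gamma(Tx)$. So, with the bounded function
$q=\eta(\gamma')$,
\[
\varphi_f'=\varphi_g+q\circ T-q\qquad\text{on }I\setminus D .
\]
By \eqref{fubini} this derivative is integrable, and therefore
$\varphi_f$ is piecewise absolutely continuous. By \eqref{fubini},
Stokes' theorem and \eqref{boundary},
\[
s(\varphi_f)=\int_I\varphi_g\,d\mu=\int_\cT d\eta
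=\int_{\partial\cT}\eta=v(f).\qedhere
\]
\end{proof}

\subsection{Recurrence and ergodicity of the extension}

The following statement contains Theorems~6.9, 6.10 and~6.11 of
\cite{CF}.

\begin{theorem}\label{main}
Suppose that the return map $T$ is of periodic type. If $\ell\ge2$,
suppose also that $\theta_2/\theta_1<1/\ell$. Let $f\in C^2(M,\R^\ell)$
vanish at the fixed points of $(\phi_t)$ and satisfy
$\int_\cT f\,d\nu=0$. Then the flow $\Phi^f$ on $\cT\times\R^\ell$ is
conservative. If moreover $v(f)\ne0$, the following hold.
\begin{itemize}
\item[(i)] For $\ell=1$, the flow $\Phi^f$ is ergodic.
\item[(ii)] For $\ell\ge2$, let $a_2,\dots,a_\ell$ be a basis of
$v(f)^\perp$, and let
$f_a=(\langle a_2,f\rangle,\dots,\langle a_\ell,f\rangle)$. If
$\Phi^{f_a}$ is ergodic on $\cT\times\R^{\ell-1}$, then $\Phi^f$ is
ergodic on $\cT\times\R^\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{stokes} and \eqref{fubini}, the cocycle $\varphi_f$
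is piecewise absolutely continuous, has zero mean, and satisfies
$s(\varphi_f)=v(f)$. Corollary~\ref{cocycles} now gives conservativity
and (i). For (ii), apply the same corollary with
$Py=(\langle a_2,y\rangle,\dots,\langle a_\ell,y\rangle)$. The kernel of
$P$ is $\R v(f)$, and $P\varphi_f=\varphi_{f_a}$.
\end{proof}

\begin{remark}
The set $D$ may be larger than the set of endpoints of the intervals
$I_\alpha$. This happens when saddle loops are inserted into a flow
without changing its return map, as in \cite[Section~7]{CF}.
Theorem~\ref{main} places no condition on the position of the new points.
\end{remark}

\appendix

\section{Growth of cocycles: proof}\label{app}

\begin{proof}[Proof of Proposition~\ref{growth}]
We may assume that $\ell=1$. Put $r=\rho^\kappa$, so that
$r>e^{\theta_2}\ge1$, and let $\|A\|$ be the largest column sum of $A$.
Let $\varphi_k$ be the induced cocycle on $I^{(k)}$, equal to
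$\varphi^{(h^{(k)}_\alpha)}$ on $I^{(k)}_\alpha$. Let $m_k\in\R^\cA$ be
the vector of its mean values on the intervals $I^{(k)}_\alpha$.

The floors of a tower are disjoint intervals, so on $I^{(k)}_\alpha$ the
function $\varphi_k$ differs from its mean value by at most
$\var\varphi$. By (P3), the vectors $e_k=m_{k+1}-A^tm_k$ are therefore
bounded by $\|A\|\var\varphi$ in each coordinate. Moreover
\[
\langle m_k,\lambda\rangle=\rho^k\int_{I^{(k)}}\varphi_k\,d\mu
=\rho^k\int_I\varphi\,d\mu=0 .
\]
The hyperplane $\lambda^\perp$ is $A^t$-invariant, so it contains all the
$m_k$ and $e_k$. The spectrum of $A^t$ on it is that of $A$ with the
simple eigenvalue $\rho$ removed. Thus $(A^t)^k$ has norm $O(r^k)$ on
$\lambda^\perp$, and
\[
m_k=(A^t)^km_0+\sum_{j<k}(A^t)^{k-1-j}e_j=O(r^k).
\]
It follows that $\|\varphi_k\|_{\sup}=O(r^k)$.

Let $L_k$ be the supremum of $|\varphi^{(j)}(x)|$ over $\alpha\in\cA$,
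$x\in I^{(k)}_\alpha$ and $0\le j\le h^{(k)}_\alpha$. An initial part of
the ascent of a tower of order $k+1$ consists of at most $\|A\|$ complete
ascents of towers of order $k$, followed by an initial part of another
one. Hence $L_{k+1}\le L_k+\|A\|\,\|\varphi_k\|_{\sup}$, and so
$L_k=O(r^k)$. Finally, with the notation of \eqref{position}, we have
$i+n\le h^{(k)}_\alpha+h^{(k)}_\beta$, and therefore
\[
|\varphi^{(n)}(x)|=|\varphi^{(i+n)}(x_0)-\varphi^{(i)}(x_0)|\le3L_k
=O(\rho^{\kappa k})=O(n^\kappa).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson, \emph{An Introduction to Infinite Ergodic
Theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem{BTW} P.~Berk, F.~Trujillo, H.~Wu, \emph{Ergodic properties of
infinite extension of symmetric interval exchange transformations},
J. \'Ec. polytech. Math. 12 (2025), 853--880.

\bibitem{CR} J.~Chaika, D.~Robertson, \emph{Ergodicity of skew products
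over linearly recurrent IETs}, arXiv:1709.01575.

\bibitem{CC} N.~Chevallier, J.-P.~Conze, \emph{Examples of recurrent or
transient stationary walks in $\R^d$ over a rotation of $\mathbb{T}^2$},
Contemp. Math. 485 (2009), 71--84.

\bibitem{CF} J.-P.~Conze, K.~Fr\k{a}czek, \emph{Cocycles over interval
exchange transformations and multivalued Hamiltonian flows}, Adv. Math.
226 (2011), 4373--4428; arXiv:1003.1808.

\bibitem{Fo} G.~Forni, \emph{Deviation of ergodic averages for
area-preserving flows on surfaces of higher genus}, Ann. of Math. (2) 155
(2002), 1--103.

\bibitem{FU} K.~Fr\k{a}czek, C.~Ulcigrai, \emph{Ergodic properties of
infinite extensions of area-preserving flows}, Math. Ann. 354 (2012),
1289--1367.

\bibitem{KH} A.~Katok, B.~Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{Ku} J.~Ku{\l}aga, \emph{On the self-similarity problem for
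smooth flows on orientable surfaces}, Ergodic Theory Dynam. Systems 32
(2012), 1615--1660.

\bibitem{LPV} M.~Lema\'nczyk, F.~Parreau, D.~Voln\'y, \emph{Ergodic
properties of real cocycles and pseudo-homogeneous Banach spaces}, Trans.
Amer. Math. Soc. 348 (1996), 4919--4938.

\bibitem{MMY} S.~Marmi, P.~Moussa, J.-C.~Yoccoz, \emph{The cohomological
equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18
(2005), 823--872.

\bibitem{Pa} D.~A.~Pask, \emph{Skew products over the irrational
rotation}, Israel J. Math. 69 (1990), 65--74.

\bibitem{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of
products}, Ann. of Math. (2) 118 (1983), 277--313.

\bibitem{SU} Ya.~G.~Sinai, C.~Ulcigrai, \emph{Weak mixing in interval
exchange transformations of periodic type}, Lett. Math. Phys. 74 (2005),
111--133.

\bibitem{Ve} W.~A.~Veech, \emph{Gauss measures for transformations on the
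space of interval exchange maps}, Ann. of Math. (2) 115 (1982), 201--242.

\bibitem{Vi} M.~Viana, \emph{Ergodic theory of interval exchange maps},
Rev. Mat. Complut. 19 (2006), 7--100.

\bibitem{Zo} A.~Zorich, \emph{Deviation for interval exchange
transformations}, Ergodic Theory Dynam. Systems 17 (1997), 1477--1499.

\end{thebibliography}

\end{document}
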